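\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theoremenv}{Theorem}
\newtheorem{propositionenv}[theoremenv]{Proposition}
\newtheorem{lemmaenv}[theoremenv]{Lemma}
\newtheorem{corollaryenv}[theoremenv]{Corollary}
\newtheorem{constructionenv}[theoremenv]{Construction}
\newtheorem{definitionenv}[theoremenv]{Definition}
\def\proof{\noindent\textbf{Proof. }}
\def\endproof{\hfill$\square$}
\newcommand{\rs}{\mathbin{\hat{+}}}
\newcommand{\ZN}{\mathbb{Z}_N}

\begin{document}
\begin{center}
{\Large Innermost pairs, and the clique number of random Cayley sum graphs}\\[20pt]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $A$ be a random subset of $\mathbb{Z}/N\mathbb{Z}$, and join two
distinct residues when their sum lies in $A$. Green showed that the resulting
graph almost surely has clique number at most $160\log_2 N$. We give a short and
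self-contained proof of this theorem, for all $N$ and with $16$ in place of
$160$. The idea is that a set of integers with few sums can be read off, working
outwards from a well-chosen element, from a few of its members and a short list
of yes-or-no answers.
\end{abstract}

\noindent\textbf{1. Introduction.}
Write $\ZN = \mathbb{Z}/N\mathbb{Z}$. We are concerned with graphs of the
following kind.

\begin{constructionenv}
For $A \subseteq \ZN$, the Cayley sum graph $G_A$ has vertex set $\ZN$, two
distinct vertices being adjacent when their sum belongs to $A$.
\end{constructionenv}

\noindent Let $A$ be chosen uniformly from all subsets of $\ZN$, and let $\omega$
be the clique number of $G_A$. A set $X$ is a clique exactly when $A$ contains the
restricted sumset
\[ X \rs X \; = \; \{x + y : x,y \in X,\ x \neq y\}, \]
and this happens with probability $2^{-|X \rs X|}$. To bound $\omega$, then, one
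would like to know that few sets have a small restricted sumset. This approach is
that of Green \cite{Green}, as is the next piece of notation.

\begin{definitionenv}
If $I$ is a subset of an abelian group, $S_k^m(I)$ denotes the family of
$k$-element sets $X \subseteq I$ for which $|X \rs X| = m$.
\end{definitionenv}

\noindent This family is empty unless $m \geq k-1$.\\[11pt]
\noindent\textbf{Background.} Logarithms are to base 2, and ``almost surely''
means with probability tending to 1 as $N \rightarrow \infty$. Improving on a
bound $O((\log N)^2)$ which goes back to \cite{AAAS}, Green proved the following
\cite[Theorem 7]{Green}.

\begin{theoremenv}[Green]\label{green}
Almost surely $\omega \leq 160 \log N$.
\end{theoremenv}

\noindent His proof counts Freiman isomorphism classes, refines that count by
random sampling when the sumset is small, bounds the size of each class using
Freiman's dimension lemma \cite[Lemma 1.14]{Fr}, and removes the very smallest
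sumsets by a second probabilistic argument.\\[11pt]
For prime $N$, Green and Morris \cite{GM} obtained the sharp constant $2 + o(1)$.
Their theorem was extended to independent sets in sparser graphs by Campos, Dahia
and Marciano \cite{CDM1} and by Nenadov \cite{Nen}. Dahia, Marciano and Souza
\cite{DMS} treated sums of two different sets, and very precise counts of sets
with small sumset appear in \cite{CDM2}. These papers all use Freiman dimension,
together with heavier tools such as arithmetic regularity, containers or
Freiman's structure theorem. In another direction, Conlon, Fox, Pham and
Yepremyan \cite{CFPY} gave a short combinatorial proof of the bound
$O(\log N \log\log N)$. It applies to every group, and for that reason cannot give
Theorem \ref{green}: the extra factor is really present in $\mathbb{Z}_2^n$
\cite[Theorem 9]{Green}.\\[11pt]
The proof below quotes no earlier result. It uses the ordering of the integers
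and the binomial theorem, and it treats sumsets of all sizes at once.\\[11pt]
\noindent\textbf{2. Statement of results.}
We prove Theorem \ref{green} in the following stronger form.

\begin{theoremenv}\label{main}
There is an absolute constant $C$ such that, for all $N \geq 2$ and all integers
$k \geq 8\log N$,
\[ \mathbb{P}(\omega \geq 2k - 1) \; \leq \; CkN(9/10)^k. \]
In particular, almost surely $\omega \leq 16 \log N$.
\end{theoremenv}

\noindent The complement of $A$ is also uniformly distributed, and it generates
the complement of $G_A$. Hence for every large $N$ some Cayley sum graph on $\ZN$
has neither a clique nor an independent set with more than $16 \log N$ vertices.
Theorem \ref{main} rests on a single counting estimate.

\begin{propositionenv}\label{count}
Let $I$ be a set of $n$ integers, and let $k \geq 3$ and $m \geq k-1$ be integers.
The number of $k$-element sets $X \subseteq I$ with $|X \rs X| \leq m$ is at most
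\[ k\, n^{1 + 2m/k} \sum_{j \leq k} \binom{m-k+3}{j}. \]
\end{propositionenv}

\noindent We prove this in \S\S 3 and 4, and deduce Theorem \ref{main} in
\S 5.\\[11pt]
Some of the ideas have antecedents. Green \cite[Propositions 15 and 18]{Green}
already chooses an element $x$ by averaging, and describes most of $x + X$ as a
subset of a sumset which is known beforehand. Our Lemma \ref{inner} takes over the
role of Freiman's lemma, and Lemma \ref{outer} adapts the textbook proof that
$|X+X| \geq 2|X|-1$. The scan in \S 4 is akin to Cameron's coding of sum-free sets
by binary sequences \cite{Cam}: he records a digit at each integer which is not a
sum of earlier members, and we record one at each integer which is. Sets with few
sums are also counted by growing them from a single element in \cite{CFPY}. What
appears to be new is the use of innermost pairs to show that such a scan needs very
little outside help.\\[11pt]
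\noindent\textbf{3. Innermost pairs.}
In this section $X$ is a set of $k \geq 3$ integers with $|X \rs X| \leq m$.

\begin{definitionenv}
Let $x \in X$. An integer $y \neq x$, not necessarily in $X$, is a
\emph{candidate for $x$} if $x + y = z + w$ for two distinct elements $z,w$ of $X$
lying strictly between $x$ and $y$. Write $D(x)$ for the set of elements of
$X \setminus \{x\}$ which are not candidates for $x$.
\end{definitionenv}

\noindent The point of this definition is that, to tell whether $y$ is a candidate
for $x$, one need only know the part of $X$ strictly between $x$ and $y$.

\begin{lemmaenv}\label{inner}
There is some $x \in X$ with $|D(x)| \leq 2m/k$.
\end{lemmaenv}
\proof Let $s \in X \rs X$. The pairs of distinct elements of $X$ with sum $s$ all
have midpoint $s/2$, so they are nested, and exactly one of them is innermost. By
definition, $y \in D(x)$ if and only if $\{x,y\}$ is the innermost pair with sum
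$x+y$. Each $s$ therefore accounts for exactly two ordered pairs $(x,y)$ with
$y \in D(x)$, and
\[ \sum_{x \in X} |D(x)| \; = \; 2|X \rs X| \; \leq \; 2m. \]
Take $x$ to give the smallest of the $k$ terms on the left.\endproof

\begin{lemmaenv}\label{outer}
Let $a = \min X$ and $b = \max X$. Each $x \in X$ has at most $m - k + 3$
candidates in the interval $[a,b]$.
\end{lemmaenv}
\proof If $y \in [a,b]$ is a candidate for $x$ then $x + y$ is an element of
$X \rs X$ lying in $[x+a,x+b]$. It is thus enough to find $k-3$ elements of
$X \rs X$ outside this interval. The sums $u + a$ with $u \in X$, $a < u < x$ lie
below it, and the sums $u + b$ with $u \in X$, $x < u < b$ lie above it. These
sums are distinct, and there is one for each
$u \in X \setminus \{a,x,b\}$.\endproof\\[11pt]
\noindent\textbf{4. Counting sets with few sums.}
We now prove Proposition \ref{count}. Let $X \subseteq I$ have $|X| = k$ and
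$|X \rs X| \leq m$, and choose $x$ as in Lemma \ref{inner}. Let $r$ be the number
of elements of $X$ greater than $x$. List the candidates for $x$ in
$[\min X, \max X]$, taking first those above $x$ in increasing order and then
those below $x$ in decreasing order. Let $J$ be the set of positions in this list
which are occupied by elements of $X$.\\[11pt]
We claim that $X$ can be recovered from the quadruple $(x,r,D(x),J)$. Examine the
integers $y = x+1, x+2, \dots$ in turn until $r$ elements of $X$ have been found,
and then $y = x-1, x-2, \dots$ until the remaining $k-1-r$ have been found. On
reaching $y$ we already know the part of $X$ strictly between $x$ and $y$, so we
can tell whether $y$ is a candidate for $x$.
\begin{itemize}
\item If it is not, then $y \in X$ if and only if $y \in D(x)$.
\item If it is, and is the $j$th candidate we have met, then it is the $j$th entry
of the list. Thus $y \in X$ if and only if $j \in J$.
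\end{itemize}
This proves the claim, and it remains to count quadruples. There are at most $n$
choices for $x$ and $k$ for $r$. Given $x$, there are at most $n^{2m/k}$ choices
for $D(x)$, since its elements can be padded out with copies of $x$ to a sequence
of length $\lfloor 2m/k \rfloor$ in $I$. Finally $|J| \leq k$, and
$J \subseteq \{1,\dots,m-k+3\}$ by Lemma \ref{outer}. Multiplying these numbers
of choices gives the proposition.\endproof\\[11pt]
\noindent\textbf{Example.} Take $X = \{0,1,2,3,5,6\}$ and $x = 0$. The candidates
in $[0,6]$ are $3 = 1+2$, $4 = 1+3$, $5 = 2+3$ and $6 = 1+5$. Thus $r = 5$,
$D(x) = \{1,2\}$ and $J = \{1,3,4\}$.\\[11pt]
\noindent\textbf{5. Bounding the clique number.}
We turn to Theorem \ref{main}. By the binomial theorem,
\[ \sum_{j \leq k} \binom{L}{j} \; \leq \; \left(\frac{3}{2}\right)^k
\sum_{j=0}^{L} \binom{L}{j}\left(\frac{2}{3}\right)^j \; = \;
\left(\frac{3}{2}\right)^k\left(\frac{5}{3}\right)^L. \]
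Put $L = m-k+3$ and note that $(5/3)^3 < 5$. Proposition \ref{count} then shows
that any set $I$ of at most $N$ integers satisfies
\begin{equation}\label{weighted}
|S_k^m(I)| \; \leq \; 5kN^{1+2m/k}(9/10)^k(5/3)^m.
\end{equation}
Identify $\ZN$ with $\{0,\dots,N-1\}$, and split it into the set $I_1$ of integers
less than $N/2$ and the set $I_2$ of those remaining. Sums of two elements of
$I_1$ lie in $[0,N)$, and sums of two elements of $I_2$ lie in $[N,2N)$. So if $X$
is contained in one of the halves then $X \rs X$ has the same size in $\ZN$ as in
$\mathbb{Z}$. A clique with $2k-1$ vertices has $k$ of them in one half, and so
by \eqref{weighted}
\[ \mathbb{P}(\omega \geq 2k-1) \; \leq \; \sum_{i=1}^{2}\sum_{m \geq k-1}
|S_k^m(I_i)|\,2^{-m} \; \leq \; 10kN\left(\frac{9}{10}\right)^k
\sum_{m \geq 0}\left(\frac{5}{6}N^{2/k}\right)^m. \]
Since $k \geq 8 \log N$, the ratio of this geometric series is at most
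$\frac{5}{6}\cdot 2^{1/4} = (625/648)^{1/4} < 1$. Its sum is therefore bounded by
an absolute constant, which gives the first assertion.\\[11pt]
For the second, take $k = \lceil 8 \log N\rceil$, so that $2k - 2 < 16 \log N$ and
$N \leq 2^{k/8}$. Then
\[ \mathbb{P}(\omega > 16\log N) \; \leq \; Ck\left(2(9/10)^8\right)^{k/8}, \]
which tends to zero because $2(9/10)^8 < 0.87$. This proves Theorem \ref{main},
and with it Theorem \ref{green}.\endproof\\[11pt]
\noindent\textbf{6. Concluding remarks.}
Proposition \ref{count} also recovers Green's count of subsets of $\ZN$, which
has been used in several of the later papers.

\begin{corollaryenv}
For all $k \geq 3$ and $m \geq k-1$ we have
\[ |S_k^m(\ZN)| \; \leq \; k\,N^{1+4m/k}(2em/k)^k. \]
\end{corollaryenv}
\proof Viewed as a subset of $\{0,\dots,N-1\}$, a member of $S_k^m(\ZN)$ has at
most $2m$ restricted sums in $\mathbb{Z}$. Apply Proposition \ref{count} with $2m$
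in place of $m$, and use the standard bound
$\sum_{j \leq k}\binom{2m}{j} \leq (2em/k)^k$.\endproof\\[11pt]
The corresponding estimate in \cite[Proposition 23]{Green} has $\exp(k^{31/32})$
in place of the factor $k$, and requires $m \leq k^{31/30}/2$.\\[11pt]
It may help to explain where Freiman's lemma has gone. Let $\phi$ be a Freiman
homomorphism on a set $X$ of $k$ integers. If $y \in X$ is a candidate for $x$
then $\phi(y) = \phi(z) + \phi(w) - \phi(x)$ for some $z,w \in X$ closer to $x$
than $y$ is. By induction, $\phi$ is determined by its values on
$\{x\} \cup D(x)$. Lemma \ref{inner} thus implies that $X$ has Freiman dimension
at most $2|X \rs X|/k$, which is the consequence of Freiman's lemma that Green
needs. But it says more, since it also gives an order in which the other elements
can be generated. This is what makes it unnecessary to count isomorphism
classes.\\[11pt]
Finally, the constant 16 is not sharp, and we do not recover the constant $2+o(1)$
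of \cite{GM} for prime $N$. Nor do we say anything about Green's separate theorem
on $\mathbb{Z}_2^n$. In that group there is no ordering under which pairs with a
common sum are nested, and the conclusion of Theorem \ref{green} is false.

\end{document}
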